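\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{setup}[subsubsection]{Setup}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\Et}{\mathbf{Et}}
\newcommand{\Tet}{T_{\mathrm{\acute{e}t}}}
\newcommand{\isomto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Spec}{Spec}
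\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[The mapping property of integral canonical models]{A short proof of the mapping property for integral canonical models of Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Madapusi and Youcis have shown that maps from a normal, flat and excellent base to an integral canonical model of a Shimura variety are classified by a map of generic fibers together with an aperture. We give a short proof of this theorem, which also removes the excellence hypothesis. Over a complete local domain with algebraically closed residue field, the map is a Serre--Tate lift, and one well chosen discrete valuation shows that this lift is the right one. The general case follows by descent. No algebraization of the stack of apertures is needed. A small variant of the argument reproves Tate's full faithfulness theorem for apertures.
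\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this note is to simplify the proof of the canonicity theorem of Madapusi--Youcis~\cite{MY}, namely the mapping property of their integral canonical models. This is the first theorem of their introduction, and appears in its general form as~\cite[Theorem 6.5.4]{MY}. They deduce it, following Pappas~\cite{Pap}, from an analogue for apertures of Tate's theorem on $p$-divisible groups, which in turn rests on a new algebraicity theorem. We use neither result. The existence theorems of~\cite{MY} are a separate matter and are not treated here.

\subsection{Definition and characterization}

\begin{setup}
Let $(G,X)$ be a Shimura datum with reflex field $E$, let $\cG$ be a reductive model of $G$ over $\Z_p$, and let $K=\cG(\Z_p)K^p$ be a neat level. Choose a place $v\mid p$ of $E$ and put $\cO=\cO_{E,(v)}$. As in~\cite[\S6.5]{MY}, one may replace $E$ by an extension unramified at $p$. The Shimura variety $\Sh_K$ carries a $\cG^c(\Z_p)$-local system $\Et_{K,p}$, where $\cG^c$ is the cuspidal quotient of $\cG$. Write $\BT$ for the $p$-adic formal stack $\BT^{\cG^c,-\mu_v}_\infty$ of apertures of Gardner--Madapusi~\cite{GM}, with $\mu_v$ the Shimura cocharacter, and write $\Tet$ for the \'etale realization. These are recalled in \S\ref{sec:apertures}.
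\end{setup}

\begin{definition}[Integral canonical models, after~\cite{MY}]\label{def:icm}
Let $\Ss_K$ be a separated algebraic space of finite type over $\cO$ with generic fiber $\Sh_K$. It is an \textbf{integral canonical model}, or \textbf{ICM}, if it has two properties.
\begin{enumerate}
\item (Serre--Tate property) The completion $\wh{\Ss}_K$ carries an aperture $\mf P$, with $\Tet(\mf P)$ identified with the restriction of $\Et_{K,p}$, whose classifying map $\varpi\colon\wh{\Ss}_K\to\BT$ is formally \'etale.
\item (Pointwise criterion) Let $F$ be a complete discretely valued extension of $E_v$ with perfect residue field. A point $x\in\Sh_K(F)$ lies in $\Ss_K(\cO_F)$ if and only if $x^*\Et_{K,p}$ is crystalline, if and only if it is potentially crystalline.
\end{enumerate}
\end{definition}

A ring $A$ is \textbf{$\eta$-normal} if it is $p$-torsion free and integrally closed in $A[1/p]$. This condition is \'etale local~\cite[Tag 03GE]{Stacks}, so it makes sense for algebraic spaces and Deligne--Mumford stacks. It holds for those that are normal and flat over $\cO$.

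\begin{introthm}[Mapping property, \S\ref{sec:icm}]\label{thm:A}
Let $\Ss_K$ be an ICM, and let $\cX$ be a locally Noetherian $\eta$-normal algebraic space over $\cO$. Suppose given
\begin{enumerate}
\item a map $f\colon\cX[1/p]\to\Sh_K$;
\item an aperture $\mf Q\in\BT(\wh{\cX})$ and an isomorphism $\zeta\colon\Tet(\mf Q)\isomto f^*\Et_{K,p}$ over $\wh{\cX}_\eta$.
\end{enumerate}
Then $f$ extends uniquely to a map $g\colon\cX\to\Ss_K$, and $\zeta$ comes from a unique isomorphism $\mf Q\isomto g^*\mf P$. Thus the set of maps $\cX\to\Ss_K$ is equivalent to the groupoid of triples $(f,\mf Q,\zeta)$. Consequently ICMs are unique up to unique isomorphism and functorial in $(G,\cG,X,K)$.
\end{introthm}

In~\cite{MY} this is proved for excellent $\cX$.

\begin{remark}[The idea]\label{rem:idea}
Suppose that $\cX=\Spec R$, where $R$ is a complete local domain with algebraically closed residue field $k$. Choose a local \emph{embedding} $R\hookrightarrow\cO_F$ into a complete discrete valuation ring with algebraically closed residue field $k'$. Over $\cO_F$ the theorem holds, by the pointwise criterion and the theorem of Bhatt--Scholze. One can arrange that the resulting point of $\Ss_K(k')$ is defined over $k$. The accompanying isomorphism of apertures is then also defined over $k$, by Dieudonn\'e--Manin. Now lift both to $R$ by the Serre--Tate property. Uniqueness of lifts shows that the result is correct over $\cO_F$. Since $R\to\cO_F$ is injective, it is correct over $R$.
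\end{remark}

\subsection{Comparison with existing results}

\begin{remark}[Comparison with Madapusi--Youcis]
The proof in~\cite[\S4]{MY} has four stages. The stack of truncated apertures is algebraized over $\cO$ using the Artin--Lurie theorem. The diagonal of the new stack is shown to be affine, using a criterion of Achinger--Youcis and a density statement proved with diamonds and tilting. Tate's theorem for apertures is deduced, using faithfulness of $\Tet$ over quasisyntomic rings. Finally, that theorem and Zariski's main theorem are applied to the normalized closure of the graph of $f$, which is where excellence enters.

Section~\ref{sec:extension} replaces all four stages. We keep the foundational inputs of~\cite{MY} that are listed in \S\ref{sec:apertures}: the representability theorem of~\cite{GM} for the \emph{formal} stack, and $p$-adic Hodge theory over a point. To these we add the classical theorems of Dieudonn\'e--Manin and Ax. No result proved in~\cite{MY} is used.
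\end{remark}

\begin{remark}[Earlier work]
The statement of Theorem~\ref{thm:A} is due to~\cite{MY}. Its antecedents are the uniqueness theorems of Pappas~\cite[Theorem 7.1.7]{Pap} and Imai--Kato--Youcis~\cite[Theorem 3.13]{IKY} and, for abelian schemes, the work of Faltings--Chai~\cite[\S V.6]{FC} and Vasiu~\cite[Proposition 4.1]{Vas}. The idea of combining the closure of a graph with deformation theory comes from this line of work. The passage from height one primes to the whole base in \S\ref{sub:global} is a $p$-adic form of a reduction of Tate~\cite{Tat}. Its adaptation to apertures, through an affine scheme of isomorphisms and an extension of residue fields, is taken from~\cite[Theorem 4.1.5]{MY}. What appears to be new is the argument of Remark~\ref{rem:idea}, and its use in place of algebraization in Tate's reduction.
\end{remark}

\subsection{Tate full faithfulness}

Although Theorem~\ref{thm:A} no longer depends on it, the full faithfulness theorem~\cite[Theorem 4.1.5]{MY} has other uses. One more lemma recovers it, in the generality of Setup~\ref{setup:gmu}.

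\begin{introthm}[Tate full faithfulness, \S\ref{sec:tate}]\label{thm:B}
Let $\cX$ be a locally Noetherian $\eta$-normal Deligne--Mumford stack over $\cO$. Then $\Tet\colon\BT^{\mathrm{alg}}(\cX)\to\Loc(\cX[1/p])$ is fully faithful.
\end{introthm}

\subsection{Notation and conventions}\label{sub:notation}

\begin{itemize}
\item A hat denotes $p$-adic completion, and $\wh\cX_\eta$ is the adic generic fiber of $\wh\cX$. For $\cX=\Spec B$ we identify local systems on $\wh\cX_\eta$ with those on $\Spec\wh B[1/p]$. Pullbacks are often left out of the notation.
\item A \textbf{strict local ring} is a complete Noetherian local ring whose residue field is algebraically closed of characteristic $p$. Every Noetherian local ring $(B,\mf m)$ of residue characteristic $p$ has a faithfully flat map to a strict local ring $R$ with maximal ideal $\mf mR$~\cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}.
\item A \textbf{DVR point} of a ring $B$ is a map $B\to\cO_F$, where $\cO_F$ is a strict local ring that is a discrete valuation ring of characteristic $0$. Let $B$ be Noetherian, with primes $\mf q\subset\mf n$ such that $p\in\mf n\smallsetminus\mf q$. Then $B$ has a DVR point with kernel $\mf q$ whose closed point maps to $\mf n$. To get one, dominate $(B/\mf q)_{\mf n}$ by a discrete valuation ring~\cite[Tag 00PH]{Stacks} and apply the previous item.
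\end{itemize}

\section{Apertures}\label{sec:apertures}

This section lists everything that we need to know about apertures.

\subsection{The representability theorem}

\begin{setup}\label{setup:gmu}
In \S\S\ref{sec:apertures}, \ref{sec:extension} and~\ref{sec:tate}, $\cG$ is any smooth connected affine group scheme over $\Z_p$, and $\mu$ is a $1$-bounded cocharacter defined over a finite unramified extension $\cO_0$ of $\Z_p$. For reductive $\cG$ this means that $\mu$ is minuscule. We let $\cO$ be a discrete valuation ring of mixed characteristic $(0,p)$ with $\cO_0\subset\wh\cO$.

An \textbf{aperture} over a $p$-complete $\cO$-algebra $B$ is a $\cG$-torsor of type $\mu$ on the syntomification $B^{\mathrm{syn}}$. Apertures form a $p$-adic formal stack $\BT=\varprojlim_n\BT_n^{\cG,\mu}$. Write $\Loc$ for the groupoid of $\cG(\Z_p)$-local systems. There is an \'etale realization $\Tet\colon\BT(B)\to\Loc(B[1/p])$, compatible with base change~\cite[\S6.3]{Bha}.
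\end{setup}

\begin{theorem}[{Gardner--Madapusi~\cite[Theorem 9.3.2]{GM}}]\label{thm:gm}
Each $\BT_n^{\cG,\mu}$ is a smooth $p$-adic formal Artin stack with affine diagonal, and the transition maps are smooth and surjective.
\end{theorem}

\begin{remark}[Isomorphisms as ring maps]\label{rem:isom}
An inverse limit of affine schemes is affine. So for $\mf Q_1,\mf Q_2\in\BT(B)$ there is a $p$-complete $B$-algebra $D$ with the following property: isomorphisms $\mf Q_1\isomto\mf Q_2$ over a $p$-complete $B$-algebra $B'$ are the same as $B$-algebra maps $D\to B'$. We say that $D$ \textbf{represents} these isomorphisms.
\end{remark}

\begin{definition}[Algebraic apertures]
Following~\cite{MY}, an object of $\BT^{\mathrm{alg}}(\cX)$ is an aperture $\mf Q$ over $\wh\cX$ together with a local system on $\cX[1/p]$ whose restriction to $\wh\cX_\eta$ is identified with $\Tet(\mf Q)$. We denote that local system by $\Tet(\mf Q)$ as well. For us $\BT^{\mathrm{alg}}$ is only a notation.
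\end{definition}

\subsection{Apertures over valuation rings and fields}

\begin{proposition}\label{prop:points}\leavevmode
\begin{enumerate}
\item Let $F$ be a complete discretely valued extension of $\wh\cO[1/p]$ with perfect residue field. Then $\Tet$ is fully faithful on $\BT(\cO_F)$, and its values are crystalline.
\item Let $C$ be a complete algebraically closed extension of $\wh\cO[1/p]$. Then $\Tet$ is faithful on $\BT(\cO_C)$.
\item Let $k\subset k'$ be algebraically closed fields of characteristic $p$ over $\cO$. Then $\BT(k)\to\BT(k')$ is fully faithful.
\end{enumerate}
\end{proposition}

\begin{proof}
For these rings $B$, the stack $B^{\mathrm{syn}}$ is classical, and $\cG$-torsors on it are exact tensor functors from representations of $\cG$ to vector bundles~\cite[Corollary 9.3.7.3]{Lur}. So it suffices to prove the three statements for vector bundles on $B^{\mathrm{syn}}$.

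If $B$ is quasisyntomic and $p$-torsion free, such bundles embed fully faithfully into prismatic $F$-crystals~\cite[Corollary 3.53]{GL}. Over $\cO_F$, the \'etale realization is an equivalence from prismatic $F$-crystals to lattices in crystalline representations~\cite[Theorem 5.6]{BS}. This gives (1). Over $\cO_C$, a prismatic $F$-crystal is a finite free $A_{\inf}$-module $M$ with a Frobenius, and $M\subset M\otimes W(C^\flat)=\Tet(M)\otimes W(C^\flat)$. This gives (2).

Vector bundles on $k^{\mathrm{syn}}$ are $F$-crystals, that is, finite free $W(k)$-modules $M$ with a semilinear bijection $\varphi$ of $M[1/p]$~\cite[\S4.3]{Bha}. Morphisms between two of them are the $\varphi$-fixed vectors of their internal Hom, say $H$. By Dieudonn\'e--Manin, the dimension of $H[1/p]^{\varphi=1}$ is the multiplicity of the slope $0$. So this space does not grow over $k'$. Since $H=H[1/p]\cap(H\otimes W(k'))$, we get (3).
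\end{proof}

\section{An extension theorem}\label{sec:extension}

Here we prove the affine case of Theorem~\ref{thm:A}, in a form that does not mention Shimura varieties. The map and the isomorphism of apertures are constructed together.

\subsection{The statement}

\begin{setup}\label{setup:main}
Let $A$ be a Noetherian $p$-torsion free $\cO$-algebra, and let $\cS$ be a separated algebraic space of finite type over $A$. Fix
\[
\mf P\in\BT^{\mathrm{alg}}(\cS),\qquad f\in\cS(A[1/p]),\qquad \mf Q\in\BT(\wh A),\qquad
\zeta\colon\Tet(\mf Q)\isomto f^*\Tet(\mf P)\ \text{ over }\wh A[1/p].
\]
For a Noetherian $A$-algebra $B$, put
\[
Z(B)=\bigl\{(g,\iota)\ :\ g\in\cS(B),\quad \iota\colon\mf Q\isomto g^*\mf P\text{ over }\wh B\bigr\}.
\]
When $B$ is $p$-torsion free, we call $(g,\iota)$ a \textbf{solution} over $B$ if $g=f$ over $B[1/p]$ and $\Tet(\iota)=\zeta$. Solutions pull back to solutions. We consider two conditions.
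\begin{itemize}
\item[(P)] For every DVR point $A\to\cO_F$, the point $f\in\cS(F)$ lies in $\cS(\cO_F)$.
\item[(E)] If $p$ is nilpotent in $B$ and $I\subset B$ is a nilpotent ideal, then $Z(B)\to Z(B/I)$ is bijective.
\end{itemize}
\end{setup}

\begin{theorem}\label{thm:main}
Assume \emph{(P)} and \emph{(E)}. If $A$ is $\eta$-normal, then there is exactly one solution over $A$.
\end{theorem}

We assume (P) and (E) for the rest of the section, and begin with three formal lemmas. Since $\cS$ is separated, $f$ has at most one extension over any $p$-torsion free $A$-algebra.

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $B$ and $B'$ be $p$-complete Noetherian $A$-algebras.
\begin{enumerate}
\item For $z,w\in Z(B)$ there is an ideal $I\subset B$ such that a map $B\to B'$ identifies $z$ and $w$ if and only if it kills $I$. We write $\{z=w\}$ for $\Spec B/I$.
\item Let $B\to B'$ be injective, with $B'$ $p$-torsion free. Then $Z(B)\to Z(B')$ is injective, and a point of $Z(B)$ is a solution if its image is.
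\item Over a DVR point of $A$ there is exactly one solution. If $B$ is a domain of characteristic $0$, there is at most one solution over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first components agree on a closed subscheme, as $\cS$ is separated. Over that subscheme the second components are two ring maps with the same source, by Remark~\ref{rem:isom}.

(2) Injectivity follows from (1). The conditions $g=f$ and $\Tet(\iota)\equiv\zeta\pmod{p^n}$ define closed subschemes of $\Spec B[1/p]$, so they can be checked over $B'[1/p]$.

(3) The first assertion is (P) combined with Proposition~\ref{prop:points}(1). The second follows from (2), because $B$ has an injective DVR point.
\end{proof}

\begin{lemma}[Serre--Tate lifts]\label{lem:ST}\leavevmode
\begin{enumerate}
\item In Lemma~\ref{lem:unique}(1), the subscheme $\{z=w\}$ is open and closed in $\Spec B$.
\item If an $A$-algebra $R$ is a strict local ring with residue field $k$, then every $z_0\in Z(k)$ lifts to $Z(R)$.
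\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the injectivity in (E), $z$ and $w$ agree modulo $I^2+p^nB$ for all $n$. Hence $I\subset\bigcap_n(I^2+p^nB)=I^2$, so $I$ is generated by an idempotent.

(2) By (E), $z_0$ has compatible lifts $(g_n,\iota_n)$ over the rings $R/\mf m_R^n$. Lift $g_1$ to an affine \'etale chart of $\cS$. The $g_n$ then lift compatibly to this chart, and so come from a point $g\in\cS(R)$. The $\iota_n$ come from an isomorphism over $R$ by Remark~\ref{rem:isom}.
\end{proof}

\begin{lemma}[Descent of extensions]\label{lem:descent}
Let $B$ be a Noetherian $p$-torsion free $A$-algebra. Suppose that, for each maximal ideal $\mf m\subset B$ containing $p$, the point $f$ extends over some faithfully flat $B_{\mf m}$-algebra. Then $f$ extends over $B$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\cS_B$ be the scheme-theoretic image of $f\colon\Spec B[1/p]\to\cS_B$. As $\cS$ is separated, $\Gamma\to\Spec B$ is an isomorphism after inverting $p$, and it is an isomorphism exactly when $f$ extends. The formation of $\Gamma$ commutes with flat base change. By faithfully flat descent, $\Gamma\to\Spec B$ is an isomorphism over every local ring of $B$. Being of finite presentation, it is an isomorphism.
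\end{proof}

\subsection{Complete local domains}

The following is the main step. It needs no normality.

\begin{proposition}\label{prop:domain}
Let $R$ be an $A$-algebra that is a strict local domain of characteristic $0$. Then there is a solution over $R$.
\end{proposition}

\begin{proof}
Let $k$ be the residue field of $R$, and let $\Gamma\subset\cS_R$ be the scheme-theoretic image of $f$. It is $p$-torsion free and of finite type over $R$, and $\Gamma[1/p]=\Spec R[1/p]$. Applying (P) to any local DVR point of $R$, we see that the closed fiber of $\Gamma$ is not empty.

Choose an affine \'etale chart $\Spec B\to\Gamma$ meeting this fiber, and a maximal ideal $\mf n\subset B$ over $\mf m_R$. The Nullstellensatz gives $B/\mf n=k$. Choose a minimal prime $\mf q\subset\mf n$. The $R$-module $B\subset B[1/p]$ is torsion free, so $\mf q\cap R=0$. By \S\ref{sub:notation}, there is a DVR point $B\to\cO_F$ with kernel $\mf q$ whose closed point maps to $\mf n$. Then $R\to\cO_F$ is local and \emph{injective}. Let $k'$ be the residue field of $\cO_F$.

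Let $w=(g,\iota)$ be the solution over $\cO_F$. The composite $\Spec\cO_F\to\Spec B\to\cS$ extends $f$, so it equals $g$. Therefore the reduction of $g$ comes from a point $g_0\in\cS(B/\mf n)=\cS(k)$. The reduction of $\iota$ is an isomorphism over $k'$ between $\mf Q$ and $g_0^*\mf P$, both of which are defined over $k$. By Proposition~\ref{prop:points}(3), it is itself defined over $k$. So the reduction of $w$ comes from a point $z_0\in Z(k)$.

Lift $z_0$ to $z\in Z(R)$ by Lemma~\ref{lem:ST}(2). The subscheme $\{z=w\}\subset\Spec\cO_F$ is open and contains the closed point, so $z$ maps to $w$. Since $R\to\cO_F$ is injective, $z$ is a solution by Lemma~\ref{lem:unique}(2).
\end{proof}

\subsection{Discrete valuation rings}

\begin{proposition}\label{prop:dvr}
Let $V$ be an $A$-algebra that is a complete discrete valuation ring of mixed characteristic $(0,p)$, with any residue field. Then there is a solution over $V$.
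\end{proposition}

\begin{proof}
Let $L=V[1/p]$, and let $C$ be the completion of an algebraic closure $\overline L$. Adjoin to $V$ compatible $p$-power roots of lifts of a $p$-basis of its residue field, pass to the maximal unramified extension, and complete. This gives a DVR point $V\subset V'\subset\cO_C$. Let $(g,\iota)$ be the solution over $V'$. By Lemma~\ref{lem:descent}, $g$ lies in $\cS(V)$.

Let the $V$-algebra $D$ represent isomorphisms $\mf Q\isomto g^*\mf P$, and view $\iota$ as a map $D\to\cO_C$. Let $\sigma\in\Gal(\overline L/L)$. As $\zeta$ is defined over $L$, both $\iota$ and $\sigma\circ\iota$ have \'etale realization $\zeta$. They are therefore equal, by Proposition~\ref{prop:points}(2). Ax's theorem~\cite{Ax} says that $C^{\Gal(\overline L/L)}=L$, so $\iota(D)\subset V$. The resulting point of $Z(V)$ is a solution by Lemma~\ref{lem:unique}(2).
\end{proof}

\subsection{The general case}\label{sub:global}

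\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $p$ is not a unit in $A$.

\smallskip
\emph{Step 1: the height one primes.} Let $\mf p$ be an associated prime of $A/pA$. We recall why $A'=A_{\mf p}$ is a discrete valuation ring. There is $t\in p^{-1}A'\smallsetminus A'$ with $t\mf pA'\subset A'$. By $\eta$-normality $t$ is not integral over $A'$, so $t\mf pA'\not\subset\mf pA'$. Hence $t\mf pA'=A'$, and $\mf pA'$ is generated by a nonzerodivisor.

Let $V=\prod_{\mf p}\wh{A_{\mf p}}$, the product being over these finitely many primes. The map $A/p\to V/p$ is injective, and by induction so is $A/p^n\to V/p^n$ for every $n$. In particular $\wh A\subset V$. By Proposition~\ref{prop:dvr} and Lemma~\ref{lem:unique}(3), there is exactly one solution $z_V$ over $V$. By Lemma~\ref{lem:unique}(2) there is at most one over $\wh A$, and hence at most one over $A$.

\smallskip
\emph{Step 2: the closed points.} Let $\mf m\subset A$ be a maximal ideal containing $p$. Choose a faithfully flat map $A_{\mf m}\to R$ to a strict local ring, with residue field $k$. We do not assume that $R$ is a domain, or even reduced. Let $R_V$ be the $p$-adic completion of $\prod_{\mf p}R\otimes_AA_{\mf p}$. It is a Noetherian $p$-torsion free algebra over both $R$ and $V$, and $R_V/p^n=R\otimes_AV/p^n$. By flatness, $R/p^n\to R_V/p^n$ is injective for all $n$. Hence
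\[
R\subset R_V\qquad\text{and}\qquad R[1/p]\cap R_V=R.\tag{$*$}
\]
We claim that there is a solution $z$ over $R$ that agrees with $z_V$ over $R_V$.

For each prime $\mf q\subset R$ not containing $p$, Proposition~\ref{prop:domain} gives a solution $z_{\mf q}$ over $R/\mf q$. Let $c(\mf q)\in Z(k)$ be its reduction. By uniqueness of solutions, $c(\mf q)=c(\mf q')$ whenever $\mf q\subset\mf q'$. So $c$ is constant on each irreducible component of $\Spec R[1/p]$, and is therefore locally constant. Fix a value $z_0$ of $c$, and lift it to $z\in Z(R)$ by Lemma~\ref{lem:ST}(2). Let $e\in R[1/p]$ be the nonzero idempotent that equals $1$ exactly on $c^{-1}(z_0)$. Let $e'\in R_V$ be the idempotent that equals $1$ exactly on $\{z=z_V\}$.

Let $\mf r\subset R_V$ be a prime not containing $p$, and put $\mf q=\mf r\cap R$. Over the domain $R_V/\mf r$, the solutions $z_V$ and $z_{\mf q}$ coincide. Moreover, $\{z=z_{\mf q}\}$ is open and closed in the connected scheme $\Spec R/\mf q$. Therefore
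\[
e'(\mf r)=1\iff z=z_{\mf q}\text{ over }R_V/\mf r\iff z=z_{\mf q}\text{ over }k\iff e(\mf q)=1 .
\]
So $e=e'$ in $R_V[1/p]$. By $(*)$, $e$ is a nonzero idempotent of the local ring $R$, whence $e=e'=1$. Thus $z=z_V$ over $R_V$, and $z$ is a solution by Lemma~\ref{lem:unique}(2). This proves the claim.

\smallskip
\emph{Step 3: descent.} By Step 2 and Lemma~\ref{lem:descent}, $f$ extends to a point $g\in\cS(A)$. Let the $\wh A$-algebra $D$ represent isomorphisms $\mf Q\isomto g^*\mf P$. Then $z_V$ corresponds to a map $\iota\colon D\to V$. For $d\in D$ and $n\geq1$, consider the class of $\iota(d)$ in
\[
N=\operatorname{coker}(A/p^n\to V/p^n).
\]
For $\mf m$ and $R$ as in Step 2, the composite $D\to V\to R_V$ takes values in $R$. So this class vanishes in $N\otimes_AR$, and hence in $N_{\mf m}$. This holds for every maximal ideal containing $p$, so the class is zero. As $n$ is arbitrary, $\iota(D)\subset\wh A$. Thus $(g,\iota)\in Z(A)$, and $\Tet(\iota)=\zeta$ by Lemma~\ref{lem:unique}(2) applied to $\wh A\subset V$.
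\end{proof}

\section{Integral canonical models}\label{sec:icm}

We now return to the notation of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Maps to $\Ss_K$ and isomorphisms of apertures satisfy \'etale descent. Since the assertion includes uniqueness, we may assume that $\cX=\Spec A$. We are then in Setup~\ref{setup:main}, for the pair $(\cG^c,-\mu_v)$ and the space $\cS=\Ss_K\otimes_{\cO}A$.

At a DVR point of $A$, the local system $f^*\Et_{K,p}\simeq\Tet(\mf Q)$ is crystalline by Proposition~\ref{prop:points}(1). So the pointwise criterion gives (P). If $p$ is nilpotent in $B$, then $Z(B)$ is the fiber of $\varpi\colon\Ss_K(B)\to\BT(B)$ over $\mf Q$. So the Serre--Tate property gives (E). Theorem~\ref{thm:main} now yields the mapping property.

It remains to deduce uniqueness and functoriality. By Theorem~\ref{thm:gm}, $\BT$ is formally smooth. An ICM is therefore smooth over $\cO$, and in particular $\eta$-normal. Given two ICMs for $\Sh_K$, the identity of $\Sh_K$ extends uniquely in both directions, and the two extensions are mutually inverse.

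A map of tuples $(G_1,\cG_1,X_1,K_1)\to(G_2,\cG_2,X_2,K_2)$ induces a map $f\colon\Sh_{K_1}\to\Sh_{K_2}$ over the inclusion of reflex fields~\cite{Del}. It also induces a homomorphism $\cG_1^c\to\cG_2^c$ (see~\cite[Lemma 2.5]{IKY}). By construction, this homomorphism respects the classes of the Shimura cocharacters and carries $\Et_{K_1,p}$ to $f^*\Et_{K_2,p}$. Given ICMs at compatible places, take $\cX=\Ss_{K_1}$, and let $\mf Q$ be the pushout of its aperture along $\cG_1^c\to\cG_2^c$. The mapping property extends $f$ uniquely to $\Ss_{K_1}\to\Ss_{K_2}$. By uniqueness, these extensions are compatible with composition.
\end{proof}

\section{A complement: Tate's full faithfulness for apertures}\label{sec:tate}

Nothing in this section is needed for Theorem~\ref{thm:A}. We run the argument of \S\ref{sec:extension} with $\cS=\Spec A$, so that $Z$ is the functor of isomorphisms $\mf Q\isomto\mf P$. Condition (P) is trivial, but only the injectivity in (E) survives.

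\subsection{A substitute for Serre--Tate lifts}

\begin{remark}[Rigidity]\label{rem:rigid}
Let $B'\to B$ be a square-zero thickening of $\cO$-algebras in which $p$ is nilpotent, with the trivial divided powers. Let $\mathcal P_\mu^-\subset\cG$ be the subgroup attached to $\mu$. The Grothendieck--Messing theorem of~\cite[Theorem 9.3.2]{GM} gives, in the limit over $n$, an equivalence
\[
\BT(B')\isomto\BT(B)\times_{\mathbf B\mathcal P^-_\mu(B)\times_{\mathbf B\cG(B)}\mathbf B\cG(B')}\mathbf B\mathcal P^-_\mu(B'),
\]
where $\mathbf B$ denotes the classifying stack. As $\mathbf B\mathcal P^-_\mu(B')\to\mathbf B\cG(B')$ is faithful, so is $\BT(B')\to\BT(B)$. This gives the injectivity in (E), and hence Lemma~\ref{lem:ST}(1).
\end{remark}

\begin{lemma}\label{lem:branch}
Let $R$ be an $A$-algebra that is a strict local ring with residue field $k$, and let $z_0\in Z(k)$. There are an ideal $J\subset\mf m_R$ and a lift $z\in Z(R/J)$ of $z_0$ with the following property. For every $p$-complete Noetherian $R$-algebra $B$ and every $w\in Z(B)$, the closed subscheme $\{J=0,\ z=w\}$ of $\Spec B$ is open.
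\end{lemma}

\begin{proof}
Let the $R$-algebra $D$ represent isomorphisms $\mf Q\isomto\mf P$. Suppose that an ideal $\mf b\subset D$ contains a power of $p$, and that $R\to D/\mf b$ is surjective, with kernel $\mf c$. We claim that $R\to D/\mf b^2$ is surjective. Consider two maps $D\to D/(\mf b^2+\mf cD)$: the projection, and the map through $D/\mf b=R/\mf c$. They agree modulo a square-zero ideal, so they are equal by Remark~\ref{rem:rigid}. Hence $\mf b=\mf b^2+\mf cD$, and
\[
D=R+\mf b=R+\mf c(R+\mf b)+\mf b^2=R+\mf b^2 .
\]

Let $\mf n$ be the kernel of $z_0\colon D\to k$. By the claim, each $D/\mf n^i$ is a quotient of the Artinian ring $R/\mf m_R^i$. As $R$ is complete, $\varprojlim_iD/\mf n^i=R/J$ for some ideal $J$. Let $z\colon D\to R/J$ be the natural map, with kernel $\mf a=\bigcap_i\mf n^i$. By the claim for $\mf b=\mf a+p^nD$, the ring $D/(\mf a^2+p^nD)$ is a quotient of $R$. Krull's intersection theorem then gives $\mf a\subset\mf a^2+p^nD$, for every $n$.

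The subscheme $\{J=0,\ z=w\}$ is cut out by $I=w(\mf a)B$. We have $I\subset\bigcap_n(I^2+p^nB)=I^2$, so it is open.
\end{proof}

\subsection{Full faithfulness}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \'etale descent we may assume that $\cX=\Spec A$. Given $\mf Q,\mf P\in\BT^{\mathrm{alg}}(A)$ and an isomorphism $\zeta$ of their local systems, we must show that there is exactly one solution over $A$ for $\cS=\Spec A$. In \S\ref{sec:extension}, the surjectivity in (E) entered only through Lemma~\ref{lem:ST}(2), which was used twice. In both places we use the pair $(J,z)$ of Lemma~\ref{lem:branch} instead.

In the proof of Proposition~\ref{prop:domain}, the open subscheme $\{J=0,\ z=w\}\subset\Spec\cO_F$ contains the closed point, so it is everything. Since $R\subset\cO_F$, we get $J=0$, and $z$ maps to $w$ as before.

In Step 2 of \S\ref{sub:global}, let $e'$ be the idempotent of $\{J=0,\ z=z_V\}\subset\Spec R_V$. The subscheme $\{J=0,\ z=z_{\mf q}\}$ is open and closed in $\Spec R/\mf q$. So the displayed equivalences hold with the condition ``$J=0$ and $z=z_{\mf q}$'' in place of ``$z=z_{\mf q}$'', and again $e'=1$. Since $R\subset R_V$, we get $J=0$, and $z=z_V$ over $R_V$. The rest of the proof is unchanged.
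\end{proof}

\begin{thebibliography}{Stacks}

\bibitem[Ax]{Ax} J.~Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem[Bha]{Bha} B.~Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, Princeton University, 2022.

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. \textbf{11} (2023); arXiv:2106.14735.

\bibitem[Del]{Del} P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. \textbf{33}, Part 2 (1979), 247--289.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[FC]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

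\bibitem[GL]{GL} H.~Guo and S.~Li, \emph{Frobenius height of prismatic cohomology with coefficients}, arXiv:2309.06663.

\bibitem[GM]{GM} Z.~Gardner and K.~Madapusi, \emph{An algebraicity conjecture of Drinfeld and the moduli of $p$-divisible groups}, arXiv:2412.10226.

\bibitem[IKY]{IKY} N.~Imai, H.~Kato and A.~Youcis, \emph{The prismatic realization functor for Shimura varieties of abelian type}, arXiv:2310.08472.

\bibitem[Lur]{Lur} J.~Lurie, \emph{Spectral algebraic geometry}, book draft, 2018.

\bibitem[MY]{MY} K.~Madapusi and A.~Youcis, \emph{On canonicity for integral models of Shimura varieties with hyperspecial level}, arXiv:2604.06442.

\bibitem[Pap]{Pap} G.~Pappas, \emph{On integral models of Shimura varieties}, Math. Ann. \textbf{385} (2023).

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tat]{Tat} J.~Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

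\bibitem[Vas]{Vas} A.~Vasiu, \emph{A purity theorem for abelian schemes}, Michigan Math. J. \textbf{52} (2004), 71--81.

\end{thebibliography}
\end{document}
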